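\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,mathtools,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\T{\mathbb T}
\newcommand\HH{\mathbb H}
\newcommand\cF{\mathcal F}
\newcommand\cP{\mathcal P}
\newcommand\eps{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Optimal rate for the flow of differentiation]{Optimal rate of convergence for the flow of differentiation of roots of polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
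\keywords{Roots of polynomials, Repeated differentiation, Viscosity solutions, Mean field limit, Free convolution.}

\begin{document}

\begin{abstract}
In this paper, we compare the roots of the successive derivatives of a real-rooted trigonometric polynomial with the solution of Steinerberger's equation on the circle. Bertucci and Pesce proved that the roots converge to the viscosity solution on bounded time intervals, without a rate for general data. We prove that, for every such polynomial and every order of differentiation, the number of roots predicted by the primitive equation is correct up to one unit. The reason is that the roots interlace with the quantiles of the solution. For polynomials with $n$ roots, this bounds the error by the initial error plus $3\pi/n$ in Wasserstein distance, and plus $2/n$ in uniform distance, for all times and all initial measures. The order $1/n$ is optimal. We then describe the individual gaps after time $1$, for every initial configuration. We finally show that, on the real line, the roots of the $k$-th derivative of a real-rooted polynomial of degree $n$ are at Kolmogorov distance at most $1/(n-k)$ from the corresponding free convolution power.
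\end{abstract}

\maketitle
{\footnotesize\tableofcontents}

\section{Introduction}

\subsection{General introduction}
In this paper we ask how accurately the partial differential equation (PDE) of Steinerberger \cite{Ste} describes the motion of the roots of a polynomial under repeated differentiation. We mostly work with trigonometric polynomials, for which the number $n$ of roots in a period is constant. One unit of time corresponds to $n$ differentiations.

Three results connect the roots with the limit flow in this setting. Kiselev and Tan \cite{KT} obtained error bounds for all times, when the initial density is smooth and positive and each initial gap matches this density up to $O(n^{-1-\eps})$. Kabluchko \cite{Kab} treated arbitrary initial measures and identified the limit at each fixed time with a free multiplicative convolution. Bertucci and Pesce \cite{BP} proved that the primitive of the PDE has a unique viscosity solution for every initial measure, and that the roots converge to it uniformly on bounded time intervals. The last two results give no rate for general data. The proof in \cite{BP} relies on an estimate of order $1/n$ for smooth positive solutions, whose constant depends on the solution and on the time horizon, and this rate is lost when the data are regularized.

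Our main goal is to show that no such loss occurs. The error is of order $1/n$ with an absolute constant, for all initial data and all times. We do not estimate the error made by each differentiation. We prove instead that the sign of the $k$-th derivative can be read on the solution of the PDE, at the points where its primitive is a multiple of $1/n$. The roots must then interlace with these points.

\subsection{Overview of the results of the paper}
Let $\T=\R/2\pi\Z$ and let $H[u]=\frac1{2\pi}\mathrm{P.V.}\cot(\cdot/2)*u$ be the periodic Hilbert transform. Steinerberger's equation is
\begin{equation}\label{eq:pde}
\boxed{\partial_t u+\frac1\pi\,\partial_x\arctan\left(\frac{H[u]}{u}\right)=0\quad\text{in }(0,+\infty)\times\T,}
\end{equation}
and its primitive form, introduced in \cite{BP}, is
\begin{equation}\label{eq:prim}
\boxed{\partial_t F+\frac1\pi\left(\arctan\left(\frac{H[\partial_xF]}{(\partial_xF)_+}\right)+\frac\pi2\right)=0\quad\text{in }(0,+\infty)\times\R.}
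\end{equation}
Let $\cF$ be the set of non-decreasing right-continuous functions $F_0$ with $F_0(x+2\pi)=F_0(x)+1$. Their derivatives are the probability measures on $\T$. For $F_0\in\cF$, we write $S_tF_0\in\cF$ for the viscosity solution of \eqref{eq:prim} at time $t$ with initial condition $F_0$; see Section \ref{sec:visc}.

Let $n\ge1$ and let $(\lambda_j)_{j\in\Z}$ be a non-decreasing real sequence with $\lambda_{j+n}=\lambda_j+2\pi$. We consider
\begin{equation}\label{eq:p}
p(z)=\pm\prod_{j=1}^n2\sin\Big(\frac{z-\lambda_j}2\Big).
\end{equation}
In \cite{BP} one has $n=2N$ and the roots are simple; we need neither restriction. By Rolle's theorem the roots of $p^{(k)}$, repeated according to multiplicity, form a sequence $(\lambda^k_j)_{j\in\Z}$ of the same kind. We label them so that $\lambda_j^0=\lambda_j$ and $\lambda^k_j\le\lambda^{k+1}_j\le\lambda^k_{j+1}$, and we set
\[
F_n(t,x)=\frac1n\max\big\{j\in\Z:\lambda_j^{\lfloor nt\rfloor}\le x\big\},\qquad
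\mu_n(t)=\partial_xF_n(t,\cdot),\qquad
\widehat F_n(t,\cdot)=S_t\big[F_n(0,\cdot)\big].
\]
Thus $\mu_n(t)$ is the empirical measure of the roots at time $t$, and $\widehat F_n$ is the solution of the PDE started from the roots of $p$. Our main result is the following.

\begin{theorem}\label{thm:main}
For every $n\ge1$, every $p$ as in \eqref{eq:p} and every integer $k\ge0$,
\begin{equation}\label{eq:main}
\boxed{\sup_{x\in\R}\Big|F_n\Big(\frac kn,x\Big)-\widehat F_n\Big(\frac kn,x\Big)\Big|\le\frac1n.}
\end{equation}
Moreover, if every root of $p$ has multiplicity less than $k$, then
\begin{equation}\label{eq:interlace}
\frac{j-1}n<\widehat F_n\Big(\frac kn,\lambda_j^k\Big)<\frac jn\qquad\text{for all }j\in\Z.
\end{equation}
\end{theorem}

We deduce a quantitative form, global in time, of the convergence theorem \cite[Theorem 1.4]{BP}. We write $W_1$ for the $1$-Wasserstein distance on $\T$.

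\begin{theorem}\label{thm:rate}
For every $F_0\in\cF$, every $n\ge1$ and every $p$ as in \eqref{eq:p},
\begin{align}
\sup_{t\ge0}W_1\big(\mu_n(t),\partial_xS_tF_0\big)&\le W_1\big(\mu_n(0),\partial_xF_0\big)+\frac{3\pi}n,\label{eq:rateW}\\
\sup_{t\ge0}\|F_n(t,\cdot)-S_tF_0\|_\infty&\le\|F_n(0,\cdot)-F_0\|_\infty+\frac2n.\label{eq:rateK}
\end{align}
The order $1/n$ is optimal: there is an absolute constant $c>0$ such that both left hand sides are at least $c/n$, whatever $F_0$ and $p$.
\end{theorem}

After time $1$, the PDE also describes each individual gap, with no assumption on the initial roots.

\begin{theorem}\label{thm:gaps}
For every $t_0>1$ there is a constant $C$, depending only on $t_0$, with the following property. For every $p$ as in \eqref{eq:p} and every $k\ge t_0n$, the density $u=\partial_x\widehat F_n(k/n,\cdot)$ is smooth, satisfies $1/C\le u\le C$, and
\[
\Big|\lambda^k_{j+1}-\lambda^k_j-\frac1{n\,u(\lambda_j^k)}\Big|\le\frac C{nk}\qquad\text{for all }j\in\Z.
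\]
\end{theorem}

The threshold $1$ cannot be lowered, since the $k$-th derivative of $\sin^n(x/2)$ has a multiple root for $k\le n-2$. Kiselev and Tan ask in \cite[Section 1]{KT} whether repeated differentiation eventually brings any trigonometric polynomial into the class covered by their theorem. Theorem \ref{thm:gaps} gives a positive answer for real-rooted polynomials; see Remark \ref{rem:KT}.

Finally, we return to the original setting of \cite{Ste}. For an algebraic polynomial $P$ with real roots, let $\nu[P]$ be the empirical probability measure of its roots. For a compactly supported probability measure $\nu$ on $\R$ and $0\le t<1$, let $\nu_t$ be the image under $x\mapsto(1-t)x$ of the free convolution power $\nu^{\boxplus1/(1-t)}$. We write $d_K$ for the Kolmogorov distance, which is the uniform distance between distribution functions.

\begin{theorem}\label{thm:line}
For every polynomial $P$ of degree $n$ with only real roots and every $0\le k<n$,
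\[
d_K\big(\nu[P^{(k)}],\,\nu[P]_{k/n}\big)\le\frac1{n-k}.
\]
\end{theorem}

Whenever $\nu[P]_{k/n}$ has no atom, the left hand side is at least $\frac1{2(n-k)}$. The bound is therefore sharp up to a factor $2$, and so is \eqref{eq:main} for the same reason.

\subsection{Structure of the paper}
First, Section \ref{sec:overview} discusses earlier work and gives the heuristic of the proof.

Then, in Section \ref{sec:pde}, we represent viscosity solutions of \eqref{eq:prim} by complex characteristics and collect the properties of the flow that we need.

Finally, Section \ref{sec:particles} is devoted to the roots and contains the proofs of the four theorems.

\section{Background of the problem}\label{sec:overview}

\subsection{Known results about repeated differentiation}
The Cauchy problem for \eqref{eq:pde} with positive data was studied by Granero-Belinch\'on \cite{GB}, by Kiselev and Tan \cite{KT} and by Alazard, Lazar and Nguyen \cite{ALN}. Initial measures were reached in \cite{BP}. Kabluchko \cite{Kab} proved that if $\mu_n(0)$ converges to $\mu_0$, then $\mu_n(t)$ converges to $\mu_0\boxtimes\Pi_t$, where $\Pi_t$ is the free unitary Poisson law. Comparing the two limits shows that $\partial_xS_tF_0=(\partial_xF_0)\boxtimes\Pi_t$, so that Theorem \ref{thm:rate} also quantifies the theorem of Kabluchko.

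On the real line, Shlyakhtenko and Tao \cite{ST} derived the same PDE for free convolution powers. The convergence of the roots to $\nu_t$ was proved by Hoskins and Kabluchko \cite{HK} and by Arizmendi, Garza-Vargas and Perales \cite{AGP}, who also studied the corrections of order $1/n$ to the moments; see \cite{JKM} for another approach. Fujie \cite{Fuj} obtained the convergence of finite free convolutions in Kolmogorov distance, without a rate. For a fixed polynomial, the barrier method of Marcus, Spielman and Srivastava \cite{MSS} bounds the extreme roots by the transforms of free probability. Theorem \ref{thm:line} is a comparison of the same non-asymptotic nature which concerns all the roots.

The saddle point method is a classical tool in this subject. It was applied to repeated derivatives by Pemantle and Subramanian \cite{PS}, Gorin and Kleptsyn \cite{GK}, B{\o}gvad, H\"agg and Shapiro \cite{BHS} and Kabluchko \cite{Kab}. In particular, \cite{PS,GK} prove local convergence of the roots to a lattice in their respective settings, a phenomenon studied for trigonometric polynomials in \cite{FY}. Our proof of Theorem \ref{thm:gaps} follows this method, and its point is the uniformity in $p$.

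\subsection{Heuristic of the proof}
This paragraph only serves as a guide. Let $t=k/n$. By Cauchy's formula,
\[
\frac{p^{(k)}(x)}{k!}=\frac1{2\pi i}\oint\frac{p(z)}{(z-x)^k}\,\frac{dz}{z-x}.
\]
The critical points of $p(z)(z-x)^{-k}$ solve $z-t/G_0(z)=x$, where $G_0=p'/(np)$. This is also the equation of the complex characteristics of \eqref{eq:pde}. At the relevant critical point, the argument of $p(z)(z-x)^{-k}$ is $-\pi(n\widehat F_n(t,x)+k)$. One thus expects $p^{(k)}$ to change sign each time $n\widehat F_n(t,\cdot)$ increases by one.

A Gaussian approximation of the integral cannot be uniform in $p$, $k$ and $x$, because the critical point may be degenerate or very close to a root. But we only need a sign. When $n\widehat F_n(t,x)$ is an integer, $p(z)(z-x)^{-k}$ is real and of constant sign on the path of steepest descent. If this path is a polar graph around $x$, then $p^{(k)}(x)/k!$ is an average of these values and has the same sign. Averages over a polar curve on which a function is real were used by Shapiro and \v Stampach \cite[Section 2.2]{SS} for Toeplitz matrices, with the polar parametrization as a hypothesis. The key step here is to prove that the path is always a polar graph when the roots of $p$ are real.

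\section{Study of the primitive equation by characteristics}\label{sec:pde}

\subsection{Notation}\label{sec:notation}
We fix $F_0\in\cF$ and write $F(t,\cdot)=S_tF_0$ and $\mu(t)=\partial_xF(t,\cdot)$.

\noindent$\bullet$ The upper half-plane is $\HH$. On $\overline\HH\setminus\{0\}$, the function $\arg$ takes its values in $[0,\pi]$. The Poisson integral in $\HH$ of a bounded function $A$ on $\R$ is $\cP[A]$.

\noindent$\bullet$ The L\'evy distance $d_L(A,B)$ between $A,B\in\cF$ is the infimum of the $r>0$ such that $A(\cdot-r)-r\le B\le A(\cdot+r)+r$.

\noindent$\bullet$ For $z\in\HH$, the harmonic extension of $F(t,\cdot)$ and the Cauchy transform of $\mu(t)$ are
\[
V_t(z)=\frac{\Re z}{2\pi}+\cP\Big[F(t,\cdot)-\frac{\cdot}{2\pi}\Big](z),\qquad
G_t(z)=\frac12\int_\T\cot\Big(\frac{z-\xi}2\Big)\,\mu(t)(d\xi).
\]
The function $V_t(z)-\Re z/2\pi$ is bounded. An expansion in Fourier series gives
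\begin{equation}\label{eq:VG}
2\partial_zV_t=\frac i\pi G_t,\qquad 2iG_t(z)=\int_\T\frac{1+e^{i(z-\xi)}}{1-e^{i(z-\xi)}}\,\mu(t)(d\xi).
\end{equation}

\noindent$\bullet$ As functions of $e^{iz}$, both $h=2iG_t$ and $h=1/(2iG_t)$ are holomorphic in the unit disc, have positive real part, and equal $1$ at the origin. With $y=\Im z$, the Harnack and Schwarz--Pick inequalities give, for both of them,
\begin{equation}\label{eq:harnack}
\tanh\frac y2\le\Re h(z)\le|h(z)|\le\coth\frac y2,\qquad|h'(z)|\le\frac{\Re h(z)}{\sinh y}.
\end{equation}
In particular $-G_t$ and $1/G_t$ map $\HH$ into $\HH$, and $G_t(z)\to-i/2$ as $y\to+\infty$.

\subsection{Viscosity solutions}\label{sec:visc}
We use the notion of solution of \cite[Definition 3.1]{BP}, for locally bounded functions which are non-decreasing in $x$ and increase by $1$ over a period. Test functions $\phi$ are $C^1$, have a Lipschitz derivative in $x$, and have the same increment over a period. An upper semicontinuous $F$ is a subsolution if the left hand side of \eqref{eq:prim}, evaluated on $\phi$, is non-positive at each strict maximum modulo $2\pi$ of $F-\phi$ at which $t>0$ and $\partial_x\phi\ne0$. Supersolutions are defined symmetrically. A solution with initial condition $F_0$ is a subsolution $F$ whose lower semicontinuous envelope $F_*$ is a supersolution, with $F(0,\cdot)\le F_0$ and $F_*(0,\cdot)\ge(F_0)_*$. We rely on the two following results.

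\begin{theorem}[{\cite[Theorems 1.1, 1.2 and 3.18]{BP}}]\label{thm:BP}
Each $F_0\in\cF$ is the initial condition of exactly one viscosity solution of \eqref{eq:prim}. A subsolution which lies below a supersolution at time $0$ does so at all times.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.1 and Section 3]{KT}}]\label{thm:KT}
For every smooth positive initial density, \eqref{eq:pde} has a global smooth positive solution.
\end{theorem}

By uniqueness, $S_t$ commutes with translations and with the addition of constants. It also preserves order. Indeed, if $F_0\le\widetilde F_0$, we compare $F$ with $\widetilde F_*(\cdot,\cdot+r)$ and let $r\downarrow0$. Hence $S_t$ is non-expansive for $\|\cdot\|_\infty$ and for $d_L$.

If $F_0$ is smooth and $F_0'>0$, the solution given by Theorem \ref{thm:KT} has a primitive which solves \eqref{eq:prim} classically with initial condition $F_0$. This primitive is a viscosity solution, so it equals $F$. For general $F_0$ we use, as in \cite{BP}, the approximation
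\[
F_0^\eps=(1-\eps)\,\rho_\eps*F_0+\eps\,\frac{x}{2\pi},
\]
where $\rho_\eps$ is a smooth mollifier supported in $[-\eps,\eps]$. We have $d_L(S_tF_0^\eps,S_tF_0)\le d_L(F_0^\eps,F_0)\to0$. Thus $S_tF^\eps_0-S_tF_0\to0$ boundedly and almost everywhere, and
\begin{equation}\label{eq:approx}
V_t^\eps\to V_t,\qquad G_t^\eps\to G_t\qquad\text{locally uniformly in }\HH.
\end{equation}
The time derivative of a classical solution lies in $[-1,0]$. Passing to the limit and using right-continuity, we get
\begin{equation}\label{eq:time}
0\le S_\tau F_0-S_tF_0\le t-\tau\qquad\text{for }0\le\tau\le t.
\end{equation}

\subsection{Complex characteristics}
We define
\[
\Phi_t(z)=z-\frac t{G_0(z)},\qquad\omega_t(\zeta)=\zeta+\frac t{G_t(\zeta)}.
\]
In free probability, $\omega_t$ corresponds to a subordination function \cite{Bia,BB}. The identities below and their consequences for atoms and regularity are of a type which is well known there; see also \cite{ST,Kab}. We prove them directly for viscosity solutions, since we need to keep track of the constant of integration.

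\begin{proposition}\label{prop:char}
Let $F_0\in\cF$ and $t>0$.

\noindent$\bullet$ If $z\in\HH$ and $\Phi_t(z)\in\HH$, then
\begin{equation}\label{eq:char}
\boxed{V_t(\Phi_t(z))=V_0(z)-\frac t\pi\arg(-G_0(z)).}
\end{equation}
$\bullet$ If $\zeta\in\HH$, then $\omega_t(\zeta)\in\HH$ and
\begin{equation}\label{eq:sub}
G_0(\omega_t(\zeta))=G_t(\zeta),\qquad\Phi_t(\omega_t(\zeta))=\zeta.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:approx}, we may assume that $F$ is smooth and that $u=\partial_xF>0$. Then $G_\tau$ extends continuously to $\R$, where it equals $\pi(H[u]-iu)$. Equation \eqref{eq:prim} says that
\[
\partial_\tau V_\tau=-\frac1\pi\arg(-G_\tau)
\]
on $\R$. Both sides are bounded and harmonic in $\HH$, so the identity holds in $\HH$. Applying $\partial_z$ and using \eqref{eq:VG}, we find $\partial_\tau G_\tau=G_\tau'/G_\tau$.

Let $Z(\tau)\in\HH$ solve $\dot Z=-1/G_\tau(Z)$. Then $G_\tau(Z(\tau))$ is constant, so $Z$ is affine in $\tau$. Moreover $2\partial_zV_\tau(Z)\dot Z=-i/\pi$ has real part zero, whence
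\[
\frac d{d\tau}V_\tau(Z(\tau))=-\frac1\pi\arg\big(-G_\tau(Z(\tau))\big).
\]
If $z$ and $\Phi_t(z)$ belong to $\HH$, so does the segment between them. The solution starting from $z$ is then $Z(\tau)=\Phi_\tau(z)$ on all of $[0,t]$, and \eqref{eq:char} follows. The solution ending at $Z(t)=\zeta$ is $Z(\tau)=\zeta+(t-\tau)/G_t(\zeta)$. It stays in $\HH$ for $\tau\in[0,t]$, and this gives \eqref{eq:sub}.
\end{proof}

\subsection{Consequences of the representation}

\subsubsection{Mean, atoms and contraction}
\begin{lemma}\label{lem:flow}
Let $F_0,\widetilde F_0\in\cF$ and $t>0$.
\begin{enumerate}
\item $\int_0^{2\pi}(S_tF_0-F_0)\,dx=-\pi t$.
\item If $\mu(0)(\{x\})\le t$, then $S_tF_0$ is continuous at $x$.
\item $W_1(\partial_xS_tF_0,\partial_xS_t\widetilde F_0)\le W_1(\partial_xF_0,\partial_x\widetilde F_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) As $\Im z\to+\infty$, the quantity $V_t(z)-\Re z/2\pi$ tends to the mean over a period of $F(t,x)-x/2\pi$. Take $z=iy$ in \eqref{eq:char} and let $y\to+\infty$. Since $\Phi_t(iy)=i(y-2t)+o(1)$ and $\arg(-G_0(iy))\to\pi/2$, this mean has decreased by $t/2$.

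(2) By dominated convergence, $(z-x)G_\tau(z)\to\mu(\tau)(\{x\})$ as $z\to x$ non-tangentially. Assume that $a=\mu(t)(\{x\})>0$. As $\eta\downarrow0$, the point $\omega=\omega_t(x+i\eta)=x+i\eta(1+t/a+o(1))$ tends to $x$ non-tangentially. By \eqref{eq:sub},
\[
(\omega-x)G_0(\omega)=i\eta\,G_t(x+i\eta)+t\longrightarrow a+t.
\]
Hence $\mu(0)(\{x\})=a+t>t$.

(3) We use the argument of Crandall and Tartar \cite{CT}. Let $B=\max(F_0,\widetilde F_0)\in\cF$. Since $S_t$ preserves order, (1) gives
\[
\int_0^{2\pi}(S_tF_0-S_t\widetilde F_0)_+\le\int_0^{2\pi}(S_tB-S_t\widetilde F_0)=\int_0^{2\pi}(F_0-\widetilde F_0)_+.
\]
So $S_t$ is non-expansive in $L^1(0,2\pi)$. By Kantorovich duality and an integration by parts, $W_1(\partial_xF_0,\partial_x\widetilde F_0)$ is the supremum of $\int_0^{2\pi}\varphi\,(F_0-\widetilde F_0)$ over the functions $\varphi$ of mean zero with $|\varphi|\le1$. By the duality between $L^1$ and $L^\infty$,
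\begin{equation}\label{eq:W1}
W_1(\partial_xF_0,\partial_x\widetilde F_0)=\min_{a\in\R}\int_0^{2\pi}|F_0-\widetilde F_0-a|\,dx.
\end{equation}
The claim follows, as $S_t$ commutes with the addition of constants.
\end{proof}

\subsubsection{Regularity after time one}
\begin{lemma}\label{lem:reg}
Let $t\ge t_0>1$. Then $G_t$ and $\omega_t$ extend smoothly to $\overline\HH$, and $\mu(t)$ has the smooth density $u=-\frac1\pi\Im G_t$. There are $c,C>0$ depending only on $t_0$ such that, on $\overline\HH$,
\[
c\le-\Im G_t\le|G_t|\le C,\qquad|\Phi_t'\circ\omega_t-1|\le1-c.
\]
Each derivative of $u$ is bounded by a constant depending only on its order and on $t_0$.
\end{lemma}

\begin{proof}
Let $\zeta\in\HH$, $\omega=\omega_t(\zeta)$ and $y=\Im\omega$. By \eqref{eq:sub} and \eqref{eq:harnack},
\[
y>t\,\Im\frac1{G_0(\omega)}\ge2t\tanh\frac y2.
\]
Since $t\ge t_0>1$, this forces $y\ge y_0$ for some $y_0>0$ depending only on $t_0$, and then $y\ge2t\tanh(y_0/2)$. The bounds on $G_t(\zeta)=G_0(\omega)$ follow from \eqref{eq:harnack}. The same inequalities give
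\[
|\Phi_t'(\omega)-1|=t\,|(1/G_0)'(\omega)|\le\frac{t\,\Im(1/G_0(\omega))}{\sinh y}\le\frac y{\sinh y}\le\frac{y_0}{\sinh y_0}<1.
\]
The functions $G_0$ and $1/G_0$ are uniformly bounded on the disc of centre $\omega$ and radius $y/2\ge t\tanh(y_0/2)$. By Cauchy's estimates, $G_0^{(m)}(\omega)$ and $\Phi_t^{(m)}(\omega)$ are bounded in terms of $m\ge1$ and $t_0$. Differentiating \eqref{eq:sub} repeatedly, we obtain such bounds for the derivatives of $\omega_t$ and $G_t$ in $\HH$. These functions therefore extend smoothly to $\overline\HH$. Finally, $-\frac1\pi\Im G_t$ is the Poisson integral of $\mu(t)$ by \eqref{eq:VG}, so its boundary value is the density of $\mu(t)$.
\end{proof}

\section{Study of the system of particles}\label{sec:particles}

\subsection{Preliminaries on trigonometric polynomials}
Let $p$ be as in \eqref{eq:p}. In this section, $V_t$, $G_t$, $\Phi_t$ and $\omega_t$ are associated with the initial condition $F_n(0,\cdot)$. The partial fraction expansion of the cotangent gives
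\begin{equation}\label{eq:logder}
nG_0(z)=\frac{p'(z)}{p(z)}=\lim_{J\to\infty}\sum_{|j|\le J}\frac1{z-\lambda_j}.
\end{equation}
By \eqref{eq:VG} and \eqref{eq:logder}, the function $\Im\log p+\pi nV_0$ is constant in $\HH$. At a real point which is not a root, $p$ is real and $nV_0$ extends continuously with an integer value. So the constant belongs to $\pi\Z$, and we can choose the sign in \eqref{eq:p} in such a way that
\begin{equation}\label{eq:argp}
p=|p|\,e^{-i\pi nV_0}\qquad\text{on }\overline\HH\setminus\{\lambda_j:j\in\Z\}.
\end{equation}
We shall also use the lower bound
\begin{equation}\label{eq:growth}
|p(z)|\ge\big(2\sinh(\Im z/2)\big)^n,\qquad z\in\HH.
\end{equation}
The particles satisfy the exact counterpart of Lemma \ref{lem:flow} (1).

\begin{lemma}\label{lem:mean}
For every $k\ge0$,
\[
\sum_{j=1}^n(\lambda_j^k-\lambda_j)=k\pi,\qquad\int_0^{2\pi}\Big(F_n\Big(\frac kn,x\Big)-\widehat F_n\Big(\frac kn,x\Big)\Big)dx=0.
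\]
\end{lemma}

\begin{proof}
The function $p^{(k)}$ is a multiple of $\prod_{j=1}^n\sin((z-\lambda_j^k)/2)$. The ratio of its coefficients on $e^{-inz/2}$ and on $e^{inz/2}$ is thus $(-1)^n\exp(i\sum_{j=1}^n\lambda_j^k)$. One differentiation multiplies this ratio by $-1$. Hence $\sum_{j=1}^n(\lambda_j^{k+1}-\lambda_j^k)$ is congruent to $\pi$ modulo $2\pi$. It lies in $[0,2\pi]$ by the choice of the labels, so it equals $\pi$. This proves the first identity.

The function $nF_n(\frac kn,\cdot)-nF_n(\frac{k+1}n,\cdot)$ is the indicator of $\bigcup_j[\lambda_j^k,\lambda_j^{k+1})$. So the integral of $F_n$ over $[0,2\pi]$ decreases by $\pi/n$ at each step. By Lemma \ref{lem:flow} (1), the same holds for $\widehat F_n$.
\end{proof}

\subsection{The sign of the derivatives}\label{sec:sign}
In all this subsection, we assume that every root of $p$ has multiplicity less than $k$, and we set $t=k/n$. By Lemma \ref{lem:flow} (2), the function $\widehat F_n(t,\cdot)$ is continuous.

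\begin{proposition}\label{prop:sign}
If $x\in\R$ and $n\widehat F_n(t,x)=j\in\Z$, then $(-1)^{j+k}p^{(k)}(x)>0$.
\end{proposition}

We fix $x\in\R$ and work in logarithmic coordinates around $x$, with
\[
f(w)=p(x+e^w)\,e^{-kw},\qquad w=s+i\theta,\qquad U=\log|f|.
\]
The function $f$ is entire and has no zero in the strip $0<\theta<\pi$. Its modulus is even and $2\pi$-periodic in $\theta$. By \eqref{eq:logder},
\begin{equation}\label{eq:fprime}
\frac{f'(w)}{f(w)}=n\big(e^wG_0(x+e^w)-t\big).
\end{equation}
The proof has three steps. We locate a critical point of $f$, we compute the argument of $f$ at this point, and we follow the paths of steepest descent.

\subsubsection{The saddle point}
Let $M(s)=\max_\theta|f(s+i\theta)|$.

\begin{lemma}\label{lem:ridge}
There is a continuous function $\Theta:\R\to[0,\pi]$ such that
\[
\partial_\theta U>0\ \text{ on }D^-=\{0<\theta<\Theta(s)\},\qquad
\partial_\theta U<0\ \text{ on }D^+=\{\Theta(s)<\theta<\pi\}.
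\]
The function $M$ attains its minimum at some $s_0\in\R$. With $\theta_0=\Theta(s_0)$ and $w_0=s_0+i\theta_0$, we have $f'(w_0)=0$ and
\begin{equation}\label{eq:barrier}
|f(s+i\Theta(s))|\ge|f(w_0)|>0\qquad\text{for all }s\in\R.
\end{equation}
\end{lemma}

\begin{proof}
Write $r=e^s$ and $a_j=\lambda_j-x$. For $0<\theta<\pi$, \eqref{eq:logder} gives
\[
\frac{\partial_\theta U(s+i\theta)}{\sin\theta}=\lim_{J\to\infty}\sum_{|j|\le J}\frac{a_jr}{r^2-2a_jr\cos\theta+a_j^2}.
\]
The derivative in $\theta$ of the $j$-th term is $-2a_j^2r^2\sin\theta\,|re^{i\theta}-a_j|^{-4}$, which is negative unless $a_j=0$. So the right hand side is strictly decreasing on $(0,\pi)$. This defines $\Theta(s)$ and shows that it is the only maximum point of $|f(s+i\,\cdot)|$ in $[0,\pi]$. Uniqueness of the maximum point and compactness imply that $\Theta$ is continuous.

The function $M$ is positive and continuous. It tends to $+\infty$ as $s\to+\infty$, by \eqref{eq:growth} with $\theta=\pi/2$. Since $p$ vanishes at $x$ to an order less than $k$, we also have
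\begin{equation}\label{eq:pole}
|f(s+i\theta)|\to+\infty\quad\text{as }s\to-\infty,\text{ uniformly in }\theta.
\end{equation}
Hence $M$ has a minimum point $s_0$, and \eqref{eq:barrier} holds.

Since $\theta_0$ maximizes $U(s_0+i\,\cdot)$ over $\R$, we have $\partial_\theta U(w_0)=0$. Moreover,
\[
|f(s+i\Theta(s))|\ge M(s_0)\ge|f(s_0+i\Theta(s))|.
\]
We divide the difference of the two extreme terms by $s-s_0$ and let $s\to s_0$ from each side. By the continuity of $\Theta$, this gives $\partial_sU(w_0)=0$. Thus $f'(w_0)=0$.
\end{proof}

\subsubsection{The argument at the saddle point}
\begin{lemma}\label{lem:phase}
We have $f(w_0)=|f(w_0)|\exp\big(-i\pi(n\widehat F_n(t,x)+k)\big)$.
\end{lemma}

\begin{proof}
The point $z_0=x+e^{w_0}\in\overline\HH$ is not a root of $p$, and \eqref{eq:fprime} gives $G_0(z_0)=te^{-w_0}$. So $1/G_0$ is holomorphic near $z_0$, and
\[
\Phi_t(z_0)=x,\qquad\arg(-G_0(z_0))=\pi-\theta_0.
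\]
We claim that $\Phi_t(z_0+i\eta)\in\HH$ for all $\eta>0$. Write $z_0=a+ib$ and, for $y>0$,
\[
\Im\Phi_t(a+iy)=y\,(1-t\kappa(y)),\qquad\kappa(y)=\frac1y\Im\frac1{G_0(a+iy)}.
\]
The function $\Im(1/G_0)$ is positive and harmonic in $\HH$, and it stays bounded as $y\to+\infty$. By the Herglotz representation, there is a non-zero positive measure $\rho$ on $\R$ such that
\[
\kappa(y)=\int_\R\frac{\rho(d\xi)}{(a-\xi)^2+y^2}.
\]
So $\kappa$ is strictly decreasing, and the claim reduces to $t\kappa(b+)\le1$.

If $b>0$, equality holds because $\Phi_t(z_0)$ is real. If $b=0$, then $1/G_0$ is real on the real axis near $z_0$, so that $1-t\kappa(0+)=\Phi_t'(z_0)$. Differentiating \eqref{eq:fprime}, we get
\begin{equation}\label{eq:second}
\Big(\frac{f'}f\Big)'(w_0)=k\Big(1+t\,\frac{G_0'(z_0)}{G_0(z_0)^2}\Big)=k\,\Phi_t'(z_0).
\end{equation}
The real part of the left hand side is $-\partial_\theta^2U(w_0)$, which is non-negative because $\theta_0$ is a maximum point. This proves the claim.

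We can now apply \eqref{eq:char} at $z_0+i\eta$ and let $\eta\downarrow0$. The function $V_0$ is continuous at $z_0$, which is not a root. The function $V_t$ is continuous on $\overline\HH$, because $\widehat F_n(t,\cdot)$ is continuous. We obtain
\[
\widehat F_n(t,x)=V_0(z_0)-t+\frac{t\theta_0}\pi.
\]
By \eqref{eq:argp}, an argument of $f(w_0)$ is $-\pi nV_0(z_0)-k\theta_0=-\pi(n\widehat F_n(t,x)+k)$.
\end{proof}

\subsubsection{The paths of steepest descent}
The next lemma is the heart of the proof. In the strip, a path of steepest descent can stop being a graph over $\theta$ only on the curve $\theta=\Theta(s)$, and \eqref{eq:barrier} prevents it from coming back to this curve. The critical point $w_0$ may be degenerate, and it may lie on the boundary of the strip.

\begin{lemma}\label{lem:path}
There is a bounded continuous function $\sigma$ on $(0,\pi)\cup\{\theta_0\}$, smooth away from $\theta_0$, such that $\sigma(\theta_0)=s_0$ and
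\[
\frac{f(\sigma(\theta)+i\theta)}{f(w_0)}\in(0,1]\qquad\text{for all }\theta\in(0,\pi).
\]
\end{lemma}

\begin{proof}
We assume that $\theta_0>0$ and construct $\sigma$ on $(0,\theta_0)$. When $\theta_0<\pi$, the construction on $(\theta_0,\pi)$ is the same, with $D^+$ in place of $D^-$.

\noindent$\bullet$ \emph{Start of the path.} There are an integer $d\ge2$ and a conformal map $\chi$, from a neighbourhood of $w_0$ contained in $\{\theta>0\}$ onto a disc centred at $\chi(w_0)=0$, such that $f=f(w_0)\exp(-\chi^d)$. In this neighbourhood, the set $\{|f|<|f(w_0)|\}$ is the union of the $d$ sectors on which $\Re\chi^d>0$. By Lemma \ref{lem:ridge}, one of these sectors contains a point $s_0+i\theta$ with $\theta<\theta_0$. By \eqref{eq:barrier}, the continuous function $\theta-\Theta(s)$ does not vanish on this sector. As the sector is connected, it is contained in $D^-$. Its bisector, on which $\chi^d>0$, is an arc in $D^-$ issued from $w_0$ along which $f/f(w_0)$ is positive and decreasing.

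\noindent$\bullet$ \emph{Continuation.} In $D^-$ we have $\partial_\theta U>0$. By the Cauchy--Riemann equations, the level curves of $\Im\log f$ in $D^-$ are the graphs $s=\sigma(\theta)$ of the solutions of
\[
\sigma'(\theta)=\frac{\partial_sU}{\partial_\theta U}(\sigma(\theta)+i\theta),
\qquad\text{and along them}\qquad
\frac d{d\theta}U(\sigma(\theta)+i\theta)=\frac{|\nabla U|^2}{\partial_\theta U}>0.
\]
The bisector is therefore such a graph, over an interval with right endpoint $\theta_0$. We extend it to the left as a maximal solution in the open set $D^-$, defined on $(\theta_*,\theta_0)$ with $\theta_*\ge0$. Along the whole graph, $f/f(w_0)$ belongs to $(0,1)$ and increases with $\theta$.

\noindent$\bullet$ \emph{The path is bounded.} By \eqref{eq:pole}, $\sigma$ is bounded from below. Let $z=x+e^{\sigma(\theta)+i\theta}$. By \eqref{eq:argp}, the quantity $\pi nV_0(z)+k\theta$ is constant along the path. Since $V_0(z)-\Re z/2\pi$ is bounded, $\Re z$ is bounded. Next, \eqref{eq:growth} gives
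\[
\big(2\sinh(\Im z/2)\big)^n\le|p(z)|\le|f(w_0)|\,|z-x|^k,
\]
so $\Im z$ is bounded as well. Hence $\sigma$ is bounded.

\noindent$\bullet$ \emph{The path reaches $\theta=0$.} Suppose that $\theta_*>0$. A limit point of the path as $\theta\downarrow\theta_*$ satisfies $0<\theta\le\Theta(s)$ and $|f|<|f(w_0)|$. By \eqref{eq:barrier}, it belongs to $D^-$. Being bounded, the path stays in a compact subset of $D^-$ as $\theta\downarrow\theta_*$. This contradicts maximality, so $\theta_*=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sign}]
By Lemma \ref{lem:phase}, $f(w_0)$ is real and has the sign $(-1)^{j+k}$. By Lemma \ref{lem:path}, the same is true of $f(\gamma(\theta))$ for all $\theta\in(0,\pi)$, where $\gamma(\theta)=\sigma(\theta)+i\theta$.

Let $c_m=p^{(m)}(x)/m!\in\R$, so that $f(w)=\sum_{m\ge0}c_me^{(m-k)w}$. The function
\[
\Psi(w)=\Im\Big(c_kw+\sum_{m\ne k}\frac{c_m}{m-k}\,e^{(m-k)w}\Big)
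\]
is the imaginary part of a primitive of $f$. It equals $0$ on the line $\theta=0$ and $\pi c_k$ on the line $\theta=\pi$. Since $\gamma$ is bounded, $\Psi(\gamma(\theta))$ tends to these two values as $\theta\to0$ and $\theta\to\pi$ respectively. For $\theta\ne\theta_0$, since $f(\gamma(\theta))$ is real,
\[
\frac d{d\theta}\Psi(\gamma(\theta))=\Im\big(f(\gamma(\theta))(\sigma'(\theta)+i)\big)=f(\gamma(\theta)).
\]
We conclude that
\[
\frac{p^{(k)}(x)}{k!}=\frac1\pi\int_0^\pi f(\gamma(\theta))\,d\theta,
\]
which has the sign $(-1)^{j+k}$.
\end{proof}

\subsection{Rate of convergence of the system of particles}

\subsubsection{Interlacing of the roots and the quantiles}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $t=k/n$.

\noindent$\bullet$ Assume first that every root of $p$ has multiplicity less than $k$. The function $L=n\widehat F_n(t,\cdot)$ is continuous and non-decreasing, and $L(x+2\pi)=L(x)+n$. The sets $I_j=\{j-1<L<j\}$ are disjoint non-empty open intervals, with $I_{j+n}=I_j+2\pi$. At the endpoints of $I_j$, the function $L$ takes the values $j-1$ and $j$. By Proposition \ref{prop:sign}, $p^{(k)}$ has a root in $I_j$. As $p^{(k)}$ has $n$ roots in a period, it has exactly one in each $I_j$ and no other. So there is $\ell\in\Z$ such that $\lambda^k_{j+\ell}\in I_j$ for all $j$.

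If $\lambda^k_{j+\ell}\le x<\lambda^k_{j+\ell+1}$, then $nF_n(t,x)=j+\ell$ and $j-1<L(x)<j+1$. Hence
\[
|nF_n(t,x)-L(x)-\ell|<1\qquad\text{for all }x\in\R.
\]
Averaging over a period and using Lemma \ref{lem:mean}, we get $|\ell|<1$. So $\ell=0$, which proves \eqref{eq:interlace} and \eqref{eq:main} in this case.

\noindent$\bullet$ For $k=0$, \eqref{eq:main} is trivial. For $k=1$, both functions lie between $F_n(0,\cdot)-1/n$ and $F_n(0,\cdot)$, by Rolle's theorem and by \eqref{eq:time}.

\noindent$\bullet$ Let finally $k\ge2$ and let $p$ be arbitrary. For $0<\eps<1$, the polynomial with roots $(1-\eps)\lambda_j+2\pi\eps j/n$ has simple roots, so it satisfies \eqref{eq:main}. Let $\eps\to0$. The roots of its $k$-th derivative converge to those of $p^{(k)}$ by Hurwitz's theorem. Their labels are preserved in the limit by the first identity of Lemma \ref{lem:mean}, since a shift of the labels by one unit changes the sum by $2\pi$. The initial conditions converge for $d_L$, and hence so do the solutions at time $t$. We obtain \eqref{eq:main} for almost every $x$, and then for every $x$ by right-continuity.
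\end{proof}

\subsubsection{General initial conditions}
\begin{proof}[Proof of Theorem \ref{thm:rate}]
Let $t\ge0$ and $k=\lfloor nt\rfloor$. Since $F_n(t,\cdot)=F_n(k/n,\cdot)$, Theorem \ref{thm:main} and \eqref{eq:time} give
\[
-\frac1n\le F_n(t,\cdot)-\widehat F_n(t,\cdot)\le\frac2n.
\]
Taking $a=1/(2n)$ in \eqref{eq:W1}, we also get $W_1(\mu_n(t),\partial_x\widehat F_n(t,\cdot))\le3\pi/n$. The map $S_t$ is non-expansive for $\|\cdot\|_\infty$, and for $W_1$ by Lemma \ref{lem:flow} (3). The triangle inequality yields \eqref{eq:rateW} and \eqref{eq:rateK}.

For the lower bounds we take $t=2$. By Lemma \ref{lem:reg}, the measure $\partial_xS_2F_0$ has a density bounded by an absolute constant $C$. Since $F_n(2,\cdot)$ has jumps of size at least $1/n$, its uniform distance to $S_2F_0$ is at least $1/(2n)$. The distance $\varphi$ to the support of $\mu_n(2)$ is $1$-Lipschitz, and the set $\{\varphi\le r\}$ has mass at most $2Cnr$ for $\partial_xS_2F_0$. Testing against $\varphi$ gives
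\[
W_1(\mu_n(2),\partial_xS_2F_0)\ge\int_0^{1/(2Cn)}(1-2Cnr)\,dr=\frac1{4Cn}.\qedhere
\]
\end{proof}

\begin{remark}
Every $F_0\in\cF$ can be approximated at the optimal rate. With $\lambda_j=\min\{x:F_0(x)\ge j/n\}$ we have $F_n(0,\cdot)=\lfloor nF_0\rfloor/n$, so that $\|F_n(t,\cdot)-S_tF_0\|_\infty\le3/n$ for all $t\ge0$. This extends \cite[Lemma 4.7]{BP} to all initial conditions and all times, with an absolute constant.
\end{remark}

\subsection{Gaps between the particles after time one}
\begin{proof}[Proof of Theorem \ref{thm:gaps}]
In this proof, all constants depend only on $t_0$. Let $t=k/n$. The assertions on $u$ are contained in Lemma \ref{lem:reg}. Since $n\le k$ and gaps are at most $2\pi$, we may assume that $k$ is larger than any given constant.

Let $x=\lambda_j^k$ and $G=G_t(x)$, so that $\Im G=-\pi u(x)$. We write $\omega_t(x)-x=t/G=e^{s_1+i\theta_1}$ with $0<\theta_1<\pi$. By Lemma \ref{lem:reg}, we have $ct\le e^{s_1}\le Ct$ and $c\le\theta_1\le\pi-c$. As $k>n$, the function $f$ and the results of Section \ref{sec:sign} are available. On $(0,\pi)$, let
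\[
\psi(\theta)=\frac1k\log\frac{f(s_1+i\theta)}{f(s_1+i\theta_1)},\qquad\psi(\theta_1)=0.
\]
By \eqref{eq:fprime},
\[
\psi'(\theta)=i\Big(\frac{e^{s_1+i\theta}}t\,G_0(x+e^{s_1+i\theta})-1\Big).
\]
By \eqref{eq:harnack}, this function is holomorphic and uniformly bounded in a complex disc of fixed radius around $\theta_1$. The identities \eqref{eq:sub}, which extend to $\zeta=x$, and the computation \eqref{eq:second} give
\[
\psi'(\theta_1)=0,\qquad\psi''(\theta_1)=-\beta,\qquad\text{where }\beta=\Phi_t'(\omega_t(x)).
\]
Lemma \ref{lem:reg} shows that $\Re\beta\ge c$ and $|\beta|\le2$. Hence, for a small constant $\delta>0$, we have $\Re\psi(\theta)\le-c(\theta-\theta_1)^2$ when $|\theta-\theta_1|\le\delta$. By Lemma \ref{lem:ridge}, $\theta_1=\Theta(s_1)$ and $\Re\psi$ is monotone on each side of $\theta_1$. So $\Re\psi\le-c\delta^2$ on the rest of $(0,\pi)$.

It follows that, for every $a\in C^2([0,\pi])$,
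\begin{equation}\label{eq:laplace}
\int_0^\pi e^{k\psi(\theta)}a(\theta)\,d\theta=\sqrt{\frac{2\pi}{k\beta}}\,\Big(a(\theta_1)+O\Big(\frac{\|a\|_{C^2}}k\Big)\Big).
\end{equation}
Indeed, the region $|\theta-\theta_1|>\delta$ contributes an exponentially small term. For $\theta=\theta_1+v/\sqrt k$ with $|v|\le\delta\sqrt k$, and if $\delta$ is small enough, Taylor's formula shows that the integrand equals
\[
e^{-\beta v^2/2}\Big(a(\theta_1)+\frac{a'(\theta_1)v+a(\theta_1)\psi'''(\theta_1)v^3/6}{\sqrt k}\Big)+O\Big(\frac{\|a\|_{C^2}}k(1+v^6)e^{-cv^2}\Big),
\]
and the odd terms integrate to zero.

Fix a constant $R\ge2/\min u$. For $h\in[-R,R]$ and $k$ large, Cauchy's formula on the circle of centre $x$ and radius $e^{s_1}$ gives
\[
\frac{p^{(k)}(x+h/n)}{k!}=\frac1\pi\Re\Big(f(s_1+i\theta_1)\int_0^\pi e^{k\psi(\theta)}\,b(h,\theta)\,d\theta\Big),
\]
where
\[
b(h,\theta)=\Big(1-\frac{hG}k\,e^{-i(\theta-\theta_1)}\Big)^{-k-1}.
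\]
The functions $b(h,\cdot)$ and $\partial_hb(h,\cdot)$ are uniformly bounded in $C^2([0,\pi])$. Their values at $\theta_1$ are $e^{hG}+O(1/k)$ and $Ge^{hG}+O(1/k)$. Applying \eqref{eq:laplace} to both, we find $K>0$ and $\alpha\in\R$, independent of $h$, such that
\[
K^{-1}e^{-h\Re G}\,p^{(k)}(x+h/n)=\cos(\alpha-\pi u(x)h)+O(1/k)\qquad\text{in }C^1([-R,R]).
\]
The left hand side vanishes at $h=0$, so it equals $\pm\sin(\pi u(x)h)+O(1/k)$ in $C^1([-R,R])$. For $k$ large, its zero at $h=0$ is therefore simple, and its first positive zero is $1/u(x)+O(1/k)$. This zero is $n(\lambda^k_{j+1}-\lambda^k_j)$.
\end{proof}

\begin{remark}\label{rem:KT}
The hypothesis of \cite[Theorem 1.2]{KT} is that the gaps match a positive density in $H^s$, $s>7/2$, evaluated at their midpoints, up to $O(n^{-1-\eps})$. By Lemma \ref{lem:reg}, the density $u$ of Theorem \ref{thm:gaps} is bounded in every $H^s$ uniformly in $p$, and evaluating it at the midpoints costs $O(n^{-2})$. So every real-rooted trigonometric polynomial satisfies this hypothesis with $\eps=1$ after $k\ge t_0n$ differentiations. Theorem \ref{thm:gaps} complements \cite[Theorem 1.2]{KT} and does not contain it, since the latter applies from time $0$ to well-prepared data and gives exponential decay in time.
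\end{remark}

\subsection{Polynomials on the real line}
For a finite measure $\nu$ on $\R$, let $g_\nu(z)=\int(z-\xi)^{-1}\nu(d\xi)$. If $\nu$ is a compactly supported probability measure, the inverse of $g_\nu$ near infinity is $1/w+R_\nu(w)$, where $R_\nu$ is the $R$-transform. For $\alpha\ge1$, the measure $\nu^{\boxplus\alpha}$ is the compactly supported probability measure with $R$-transform $\alpha R_\nu$ \cite[Lecture 14]{NS}. Hence $R_{\nu_t}(w)=R_\nu((1-t)w)$, which means that
\begin{equation}\label{eq:free}
(1-t)\,g_{\nu_t}\Big(z-\frac t{g_\nu(z)}\Big)=g_\nu(z)\qquad\text{for large }|z|.
\end{equation}
We obtain Theorem \ref{thm:line} by concentrating the roots near one point of the circle.

\begin{proof}[Proof of Theorem \ref{thm:line}]
We may assume that $P$ is monic and that $k\ge1$. Let $a_1\le\dots\le a_n$ be its roots, $\nu=\nu[P]$ and $t=k/n$. Let $A_0$ be the distribution function of $\nu$. For small $\eps>0$, let $p_\eps$ be given by \eqref{eq:p} with $\lambda_j=\eps a_j$ for $1\le j\le n$. We mark the associated objects with a superscript $\eps$ and set
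\[
A^\eps(x)=\widehat F_n^\eps(t,\eps x),\qquad B^\eps(x)=F_n^\eps(t,\eps x).
\]
By Theorem \ref{thm:main}, $|A^\eps-B^\eps|\le1/n$.

\noindent$\bullet$ \emph{Limit of the particles.} Up to sign, $\eps^{k-n}p_\eps^{(k)}(\eps z)\to P^{(k)}(z)$ locally uniformly. For $1\le j\le n-k$, the root of $p_\eps^{(k)}$ with label $j$ lies in $[\eps a_j,\eps a_{j+k}]$. By Hurwitz's theorem, after division by $\eps$, these $n-k$ roots converge to the roots of $P^{(k)}$ and the other roots leave every compact set. So $B^\eps(x)\to(1-t)\,\nu[P^{(k)}]((-\infty,x])$ for almost every $x$.

\noindent$\bullet$ \emph{Limit of the solution.} By \eqref{eq:time}, the functions $A^\eps(x)-\eps x/2\pi$ are uniformly bounded on $\R$. By Helly's theorem, along a subsequence, $A^\eps$ converges almost everywhere to a bounded non-decreasing right-continuous function $A$. The Poisson kernel is invariant under scaling, so that, locally uniformly in $\HH$,
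\[
V_t^\eps(\eps z)\to\cP[A](z),\qquad V_0^\eps(\eps z)\to\cP[A_0](z),\qquad\eps G_0^\eps(\eps z)\to g_\nu(z).
\]
Let $\Lambda(z)=z-t/g_\nu(z)$, which is $(1-t)z+O(1)$ at infinity. Passing to the limit in \eqref{eq:char}, we obtain
\begin{equation}\label{eq:charline}
\cP[A](\Lambda(z))=\cP[A_0](z)-\frac t\pi\arg(-g_\nu(z))\qquad\text{whenever }z,\Lambda(z)\in\HH.
\end{equation}
Take $z=re^{i\theta}$ with $0<\theta<\pi$ and let $r\to+\infty$. This gives
\[
\Big(1-\frac\theta\pi\Big)A(+\infty)+\frac\theta\pi A(-\infty)=(1-t)\Big(1-\frac\theta\pi\Big),
\]
so $A(-\infty)=0$. Next we apply $\partial_z$ to \eqref{eq:charline}. Since $2\partial_z\cP[A]=\frac i\pi g_{dA}$, we get
\[
g_{dA}(\Lambda(z))\,\Lambda'(z)=g_\nu(z)+t\,\frac{g_\nu'(z)}{g_\nu(z)}=g_\nu(z)\,\Lambda'(z).
\]
By \eqref{eq:free}, the functions $g_{dA}$ and $(1-t)g_{\nu_t}$ agree on a non-empty open subset of $\HH$, hence on $\HH$. Therefore $A(x)=(1-t)\,\nu_t((-\infty,x])$.

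Letting $\eps\to0$ in $|A^\eps-B^\eps|\le1/n$ and using right-continuity, we find $(1-t)\,d_K(\nu[P^{(k)}],\nu_t)\le1/n$. This is the result, since $n(1-t)=n-k$.
\end{proof}

\end{document}
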